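# Reaching the Cuprate Parameters of the Emery Model in a Static Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent proposals for simulating the Emery model with ultracold fermions reach oxygen-oxygen hoppings $t_{pp}/t_{pd}\approx0.1$–$0.2$, together with longer-range hoppings of similar size. Cuprates have $t_{pp}/t_{pd}\approx0.5$. We construct a static optical lattice in which $t_{pp}/t_{pd}$, the charge-transfer energy and the two on-site repulsions can be set independently. We prove that at large depth its three lowest bands realize any such model with $t_{pp}>0$ and $0<U_p<U_d$, and that all other terms vanish relative to $t_{pd}$. For the standard La$_2$CuO$_4$ parameters we derive an explicit design whose relative error is at most $(t_{pd}/E_R)^{0.95}$ at large depth, where $E_R$ is the recoil energy. We also find the smallest optical bandwidth that permits this. Deep lattices of fixed shape with wave vectors shorter than $\sqrt5\,(2\pi/a)$ have $t_{pp}/t_{pd}\to0$, while wave vectors up to this length suffice.

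---

The Emery model [1] describes the copper-oxide planes of cuprates by one copper and two oxygen orbitals per unit cell. Direct hopping between oxygen orbitals is a large part of its kinetic energy. The standard parameters for La$_2$CuO$_4$ [2] have $t_{pp}/t_{pd}=0.5$, and the four compounds tabulated in Ref. [3] lie between $0.48$ and $0.52$.

Building on optical Lieb lattices [4], two recent works have proposed cold atom realizations. Lange *et al.* [5] combine a polarization-controlled square lattice with repulsive spots on every fourth site. They obtain $t_{pp}/t_{pd}\approx0.03$–$0.1$ and a second oxygen hopping $t'_{pp}/t_{pd}\approx-0.2$. McCabe *et al.* [6] use a bichromatic superlattice, which also makes $U_p/U_d$ tunable. At their working point $t_{pp}/t_{pd}\approx0.2$ and $t'_{pp}\approx t_{dd}\approx-0.1\,t_{pd}$. In both cases $t_{pp}$ is well below the material value and comes with longer-range terms of comparable size.

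Here we make $t_{pp}$ an independent, leading-order parameter. We shape the barriers so that tunneling between two oxygen wells has the same action as tunneling between copper and oxygen, although the path is longer. Synthesizing lattices from harmonics [7] and designing potentials numerically for given tunnelings [8] are established ideas, and our proofs use standard semiclassical tools [9–13]. The new results are the lattice and its exact tunneling actions, the control of all four ratios with an error bound, and the bandwidth threshold. Proofs are given in the Supplementary Materials (SM).

*Model.—* Atoms represent holes. In the gauge of Ref. [5], the target Hamiltonian is

$$
\hat{\mathcal H}_E=-t_{pd}\sum_{\langle ij\rangle\sigma}(\hat d^\dagger_{i\sigma}\hat p_{j\sigma}+\text{h.c.})-t_{pp}\sum_{\langle jj'\rangle\sigma}(\hat p^\dagger_{j\sigma}\hat p_{j'\sigma}+\text{h.c.})+\Delta_{pd}\sum_j\hat n^p_j+\sum_{\nu=p,d}U_\nu\sum_i\hat n^\nu_{i\uparrow}\hat n^\nu_{i\downarrow}.\tag{1}
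$$

We call the nearest Cu–O and O–O pairs *bonds*. Our reference values are $(t_{pd},t_{pp},\Delta_{pd},U_d,U_p)=(1.3,\,0.65,\,3.6,\,10.5,\,4)$ eV [2].

As in Refs. [5,6], the simulator Hamiltonian consists of the single-particle energy and a contact interaction of strength $g$, projected onto the three lowest bands. In a Wannier basis we write it as $\hat{\mathcal H}_E+\hat R$, up to a chemical potential. The remainder $\hat R$ contains all longer-range hoppings and all off-site interactions, including density-assisted hopping.

We define $\|\hat R\|_{\rm loc}$ as the sum of the absolute coefficients of all terms that touch a site, maximized over sites. It bounds the error in the free energy per site at every temperature, filling and system size.

*Optical lattice setup.—* Lengths are measured in units of $a/2\pi$, with $a$ the Cu–Cu distance. Copper sits at $(0,0)$ and oxygen at $(\pi,0)$ and $(0,\pi)$, modulo $2\pi$. For atoms of mass $M$, let $E_R=h^2/2Ma^2$ and $\varepsilon=\sqrt{E_R/V_0}$. In units of the depth $V_0$, the single-particle Hamiltonian is

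$$
H=-\varepsilon^2\nabla^2+W(x,y)-\tfrac12\varepsilon\delta\cos x\cos y,\tag{2}
$$

$$
W=\tfrac14(\sin^2x+\sin^2y)+\tfrac A4(\cos x+\cos y)^2\left(\sin^2\tfrac x2+\sin^2\tfrac y2\right)+\tfrac B{16}\sin^2x\,\sin^2y,\tag{3}
$$

with $A>0$ and $B>-8$. The first term of $W$ and the $\delta$ term form the bow-tie lattice of Ref. [5], with polarization angle $\sin\theta=\varepsilon\delta$. The other two terms replace its repulsive spots.

The $A$ term vanishes on the straight O–O lines. It removes the wells at the plaquette centers and raises the Cu–O barriers. It also makes the copper trap frequency $\omega=\sqrt{1+A}$ times the oxygen one, so that $U_d/U_p\to\omega$ at large depth. The $B$ term vanishes on the Cu–O bonds and changes no trap frequency. It acts as a gate on the O–O bonds.

The potential contains only wave vectors $\mathbf G$ of types $(1,0)$, $(1,1)$, $(2,0)$, $(2,1)$, $(2,2)$ and $(3,0)$. Each component can be produced by two s-polarized beams with in-plane wave vectors $\pm\mathbf G/2$, with different pairs offset in frequency and held in register. For $a=1064$ nm and 532 nm light, all these beams fit within a numerical aperture of $0.75$.

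*Analytical results.—* Our main result is that $A$, $B$, $\delta$ and $g$ control all four ratios in Eq. (1).

**Result 1.** *Prescribe any $\Delta_{pd}/t_{pd}$, any $t_{pp}/t_{pd}>0$, and any $U_d/t_{pd}>U_p/t_{pd}>0$. There is a $\gamma>0$ such that, for every sufficiently large $V_0/E_R$, one can choose $A,B,\delta,g$ and an exponentially localized orthonormal Wannier basis in which these ratios hold exactly and*

$$
\|\hat R\|_{\rm loc}\le t_{pd}\,(t_{pd}/E_R)^\gamma .\tag{4}
$$

*The gap to the fourth band is of order $\sqrt{V_0E_R}$, exponentially larger than all parameters of Eq. (1).*

The hoppings scale as $e^{-S_{pd}/\varepsilon}$ and $e^{-S_{pp}/\varepsilon}$, where each action is the minimum of $\int\sqrt W\,|d\mathbf r|$ over paths joining the two wells. A finite ratio therefore requires $S_{pp}=S_{pd}$ in the limit. Small changes of $B$ about this point sweep $t_{pp}/t_{pd}$ through all positive values. Although $W$ is not separable, both actions can be found exactly.

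**Result 2.** *For $A>4$ and $\max(-8,\,2A-3-4\sqrt A)<B<4A$,*

$$
S_{pd}=\frac23\left(\omega+\frac1{\omega+1}\right),\qquad S_{pp}=2\int_0^1\sqrt{1+\tfrac B2u(1-u)}\,du .\tag{5}
$$

*If the solution of $\omega=U_d/U_p$, $S_{pp}=S_{pd}$, $\delta=\omega-1$ lies in this region, the settings in Result 1 can be taken arbitrarily close to it. In particular:*

| $U_p/U_d$ | $A$ | $B$ | $S_{pd}=S_{pp}$ | exponent in Eq. (4) |
|---|---|---|---|---|
| $(\sqrt3-1)/2\approx0.366$ | $3+2\sqrt3$ | $0$ | $2$ | any $\gamma<1$ |
| $4/10.5$ (La$_2$CuO$_4$) | $377/64$ | $\approx-0.78$ | $\approx1.934$ | $\gamma=0.95$ |

An ordinary sinusoidal lattice realizes the Hubbard model with corrections quadratic in the hopping, which corresponds to $\gamma\to1$. The large $t_{pp}$ thus costs essentially nothing in the exponent that relates accuracy to energy scale.

We finally ask which harmonics are needed. We call a fixed shape $W\ge0$ *admissible* if it is smooth, has the symmetry of the Lieb lattice, and vanishes only at the sites, with nondegenerate minima. The minima must have equal depth, since otherwise $\Delta_{pd}$ would be of order $V_0$.

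**Result 3.** *(a) Let $W$ be admissible and contain only $|\mathbf G|<\sqrt5$. More generally, let it be the first term of Eq. (3) plus any nonnegative term vanishing on the Cu–O bonds. At bounded $\Delta_{pd}/t_{pd}$ and large depth, $|t_{pp}/t_{pd}|\le(t_{pd}/E_R)^\gamma$ for every $\gamma<1$, and $\lim U_p/U_d\ge1$.*

*(b) For $U_p/U_d<1/\sqrt2$, Result 1 also holds for the following lattice, which contains only $|\mathbf G|\le\sqrt5$, with $\kappa,\mu$ in place of $A,B$:*

$$
W_{\min}=\tfrac14\left(\sin^2x\cos^2\tfrac y2+\cos^2\tfrac x2\sin^2y\right)+\sin^2\tfrac x2\sin^2\tfrac y2\left[\kappa-\tfrac\mu2(\cos x+\cos y)\right].\tag{6}
$$

Part (a) covers the superlattice of Ref. [6], and the lattice of Ref. [5] when its spots leave the bonds untouched. It is consistent with the values reported there, which refer to shallow lattices. It shows that those values do not survive as the lattice is deepened.

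*Conclusion and outlook.—* Two additional static light patterns give independent control of all parameters of Eq. (1), including the cuprate value of $t_{pp}$. One harmonic beyond those of the bichromatic superlattice is necessary and sufficient for the cuprate ratios at large depth.

These results are asymptotic. We have not determined the depth needed for a given accuracy, or the finite-depth shifts of $A$, $B$ and $\delta$. An experiment will need a band-structure calculation for these, and shallow lattices offer a larger absolute energy scale. The projection onto three bands is assumed, as in earlier work. Equation (1) also omits the Cu–O repulsion and the longer-range hoppings that matter for quantitative phase diagrams [3]. Adding them in a controlled way is the natural next step.

**References**

1. V. J. Emery, Phys. Rev. Lett. **58**, 2794 (1987).
2. M. S. Hybertsen, M. Schlüter, and N. E. Christensen, Phys. Rev. B **39**, 9028 (1989).
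3. E. Jacob *et al.*, arXiv:2605.07739.
4. S. Taie *et al.*, Sci. Adv. **1**, e1500854 (2015); M. Di Liberto, A. Hemmerich, and C. Morais Smith, Phys. Rev. Lett. **117**, 163001 (2016).
5. H. Lange *et al.*, arXiv:2603.11037.
6. C. McCabe *et al.*, arXiv:2604.22955.
7. G. Ritt *et al.*, Phys. Rev. A **74**, 063622 (2006).
8. X. Qiu, J. Zou, X. Qi, and X. Li, arXiv:2003.01674.
9. B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983); Ann. Math. **120**, 89 (1984).
10. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).
11. B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984); A. Outassourt, J. Funct. Anal. **72**, 65 (1987); U. Carlsson, Asymptot. Anal. **3**, 189 (1990).
12. P. Li and S.-T. Yau, Acta Math. **156**, 153 (1986).
13. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

---

# Supplementary Materials

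Energies are in units of $V_0$. We consider admissible $W$ that depend smoothly on parameters in a compact set, and all estimates are uniform on that set.

Let $d$ be the distance defined by the line element $\sqrt W|d\mathbf r|$. We write $d_j(\mathbf r)$ for the distance from site $j$ and $d_{ij}$ for the distance between sites. Since $W$ is bounded below away from the wells, $d_{ij}\ge c|\mathbf r_i-\mathbf r_j|$. The ratio of two potentials with nearby parameters is uniformly close to one, so distances are continuous in the parameters.

Let $S_1$ be the smallest distance between sites, and $S_2$ the smallest among pairs that are not bonds. Set $\zeta=e^{-S_1/\varepsilon}$.

## I. Wannier state construction

We adapt the method of filled wells [11]. Fix a small $\eta>0$. The notation $\tilde O(X)$ means a bound $C_\eta e^{C\eta/\varepsilon}X$ with $C$ independent of $\eta$. It absorbs powers of $\varepsilon$.

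**Single wells.** At each site $k$ place the same smooth radial bump $b_k\ge0$, positive at its center, with support of $d$-diameter at most $\eta$. For each bond choose a path of finite Euclidean length whose action is within $\eta$ of the minimum. Take the bumps so low that adding them to $W$ raises these actions by at most $\eta$.

Let $\varphi_j>0$ be the normalized ground state of $H_j=H+\sum_{k\ne j}b_k$, with energy $e_j$. Near site $j$, $W\simeq\frac14(\omega_{j1}^2x_1^2+\omega_{j2}^2x_2^2)$. The harmonic approximation [9] states that the low eigenvalues divided by $\varepsilon$, and the ground state rescaled by $\sqrt\varepsilon$, converge to those of this oscillator. Hence

$$
e_p-e_d=\varepsilon[\delta'+o(1)],\qquad \delta'=\delta-\tfrac12(\omega_{d1}+\omega_{d2}-\omega_{p1}-\omega_{p2}).
$$

The gap of $H_j$ is at least $\varepsilon[\omega_0-o(1)]$, where $\omega_0$ is the smallest frequency in the family. We keep $|\delta'|\le\omega_0/4$.

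**Upper bound.** Let $V_j$ be the full potential of $H_j$. For bounded Lipschitz $F$, Agmon's identity [10] reads

$$
\int\varepsilon^2|\nabla(e^{F/\varepsilon}\varphi_j)|^2+(V_j-e_j-|\nabla F|^2)\,e^{2F/\varepsilon}\varphi_j^2=0 .
$$

Take $F=(1-\eta)\min(d_j,L)$ and let $L\to\infty$. The bracket exceeds $\varepsilon$ outside a disc of radius $O(\sqrt\varepsilon)$ around site $j$. Inside the disc it is $O(\varepsilon)$ and $F/\varepsilon$ is bounded. Using also $\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2$, we get

$$
\|e^{(1-\eta)d_j/\varepsilon}\varphi_j\|_2\le C_\eta,\qquad\|e^{(1-\eta)d_j/\varepsilon}\varphi_j\|_4\le C_\eta\varepsilon^{-1/4}.\tag{S1}
$$

The rescaled ground state is bounded in $H^1$, so it also converges in $L^4$.

Define $r_j=(e_j-H)\varphi_j=\sum_{k\ne j}b_k\varphi_j$ and $\tau_{ij}=\langle\varphi_i,r_j\rangle$. By Eq. (S1), both $\tau_{ij}$ and $\langle\varphi_i,\varphi_j\rangle$ are at most $C_\eta e^{-(1-\eta)d_{ij}/\varepsilon}$. Moreover $\tau_{jj}=\tilde O(\zeta^2)$ and $\|e^{|\mathbf r-\mathbf r_j|}r_j\|_2=\tilde O(\zeta)$.

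**Lower bound.** The function $f=-\varepsilon\ln\varphi_j$ satisfies $|\nabla f|^2-\varepsilon\nabla^2f=V_j-e_j$. Following Li and Yau [12], work first on a large torus and apply $\nabla^2$ to this equation. At a maximum of $\nabla^2f$ this gives

$$
(\nabla^2f)^2\le2|\mathrm{Hess}\,f|^2\le\sup\nabla^2V_j .
$$

Thus $|\nabla f|^2\le V_j+C_\eta\varepsilon$. The bound is independent of the torus size. It passes to the plane because the torus ground states, uniformly localized by Eq. (S1), converge to $\varphi_j$.

Now start from a point in the support of $b_j$ where $\varphi_j\ge1$, and integrate $\nabla f$ along the chosen path. For a bond $ij$ this gives $\varphi_j\ge e^{-(d_{ij}+C\eta)/\varepsilon}$ on the support of $b_i$. Since $\tau_{ij}\ge\int b_i\varphi_i\varphi_j$ and $\int b_i\varphi_i\ge c_\eta\sqrt\varepsilon$,

$$
\tau_{ij}=e^{-(d_{ij}+O(\eta))/\varepsilon}>0\quad\text{on bonds.}\tag{S2}
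$$

**Isolated bands.** The Gram matrix of the $\varphi_j$ is $1+\tilde O(\zeta)$, and their span is invariant under $H$ up to $\tilde O(\zeta)$.

Take a smooth partition $\chi_0^2+\sum_j\chi_j^2=1$, with $\chi_j=1$ near site $j$ and supported in a unit disc. The localization formula gives

$$
\langle f,Hf\rangle\ge\sum_j\langle\chi_jf,H_j\chi_jf\rangle+c\|\chi_0f\|^2-C\varepsilon^2\|f\|^2 .
$$

If $f$ is orthogonal to the span, $\sum_j|\langle\varphi_j,\chi_jf\rangle|^2$ is exponentially small relative to $\|f\|^2$. On such $f$ we therefore have $H\ge e_d+\varepsilon[\frac34\omega_0-o(1)]$.

It follows that the circle $|E-e_d|=\varepsilon\omega_0/2$ stays a distance $c\varepsilon$ from the spectrum. Its spectral projector $P$ differs by $\tilde O(\zeta)$ from the projector onto the span. So $P$ describes exactly the three lowest bands, with a gap of order $\varepsilon$. Furthermore,

$$
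\xi_j:=(1-P)\varphi_j=\frac1{2\pi i}\oint\frac{(E-H)^{-1}r_j}{E-e_j}\,dE .
$$

Conjugating $H$ by $e^{\mathbf a\cdot\mathbf r}$ with $|\mathbf a|\le2$ adds $2\varepsilon^2\mathbf a\cdot\nabla-\varepsilon^2|\mathbf a|^2$. This term times the resolvent has norm $O(\sqrt\varepsilon)$, so the resolvent bounds survive the conjugation [13]. Hence $e^{|\mathbf r-\mathbf r_j|}\xi_j$ is $\tilde O(\zeta)$ in $H^1$, and so in $L^4$.

**Hubbard parameters.** We measure matrices by the largest row or column sum of $|X_{ij}|e^{|\mathbf r_i-\mathbf r_j|/2}$, which is a submultiplicative norm. Then $N_{ij}=\langle P\varphi_i,P\varphi_j\rangle$ satisfies $N=1+\tilde O(\zeta)$.

The functions $\psi_j=\sum_iP\varphi_i\,(N^{-1/2})_{ij}$ form a real orthonormal Wannier basis with the full lattice symmetry. At fixed $\varepsilon$ they are continuous in the parameters. From

$$
\langle P\varphi_i,(H-e_d)P\varphi_j\rangle=N_{ij}(e_j-e_d)-\tau_{ij}+\langle\xi_i,r_j\rangle
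$$

we obtain, in the same norm,

$$
\langle\psi_i,H\psi_j\rangle=e_j\delta_{ij}-\tau_{ij}+\tilde O(\zeta^2+\zeta|e_p-e_d|).\tag{S3}
$$

The function $e^{|\mathbf r-\mathbf r_j|/2}(\psi_j-\varphi_j)$ is $\tilde O(\zeta)$ in $L^4$. For $I_{ijkl}=\int\psi_i\psi_j\psi_k\psi_l$, Hölder's inequality and Eq. (S1) then give

$$
I_{jjjj}=\frac{\sqrt{\omega_{j1}\omega_{j2}}}{4\pi\varepsilon}[1+o(1)],\qquad\sum_{(j,k,l)\ne(i,i,i)}|I_{ijkl}|=\tilde O(\zeta).\tag{S4}
$$

The on-site interactions are $U_j=gI_{jjjj}$.

## II. Suppression of longer-range hopping

We show that $S_{pd}=S_{pp}=S$ implies $S_1=S<S_2$, for any admissible $W$.

Reflections fold every path, without changing its action, into the triangle with vertices Cu $=(0,0)$, O $=(\pi,0)$ and $(\pi,\pi)$. So all Cu–O distances are at least $S$.

The mirror lines $x\pm y\in2\pi\mathbb Z$ cut the plane into diamonds, each centered on one oxygen. Reflection in a side shows that the distance from an oxygen to the boundary of its diamond is $S/2$. So all O–O distances are at least $S$.

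Let $\Gamma$ be a path of action $S/2$ in the triangle from O to the hypotenuse. Any folded path from Cu to the side $x=\pi$ meets $\Gamma$ at a point $Q$, and $d(\mathrm{Cu},Q)\ge S-d(\mathrm O,Q)\ge S/2$. So all Cu–Cu distances are at least $S$, and $S_1=S$.

Now suppose $d_{ij}=S$, and let $Z$ be the midpoint of a minimizing path. It is not a site, so the metric is smooth there. No third site $k$ lies within $S/2$ of $Z$. Otherwise $k\to Z\to j$ would also be minimizing, and uniqueness of geodesics through $Z$ would force $k=i$. There are three cases.

- **Two oxygens.** The point $Z$ lies in both closed diamonds. It is not a corner, since corners are copper sites or are equidistant from four oxygens. So the diamonds share a side, and $ij$ is a bond.
- **Copper and oxygen.** By folding, both site vertices of a triangle containing $Z$ lie within $S/2$ of it. They must be $i$ and $j$, which form a bond.
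- **Two coppers.** The folded half path ends on $x=\pi$ and can meet $\Gamma$ only at its endpoint. This puts an oxygen within $S/2$ of $Z$, which is impossible.

Only finitely many types of pairs lie below any given distance. Hence $S_2>S$.

## III. Tuning to the target parameters

Consider a family with two shape parameters $\alpha,\beta$ and the following properties.

1. The ratio $(\omega_{p1}\omega_{p2}/\omega_{d1}\omega_{d2})^{1/2}$ is a strictly monotonic function of $\alpha$ alone, and equals the target $U_p/U_d$ at $\alpha_0$.
2. At $\alpha_0$, the difference $S_{pp}-S_{pd}$ passes from negative to positive values as $\beta$ increases over a compact interval.

We show that Result 1 holds for this family, with any $\gamma$ below the minimum of $S_2/S_{pd}-1$ over the zeros of the difference. This minimum is positive by Sec. II. It is at most one, because the path O–Cu–O gives $S_2\le2S_{pd}$.

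Fix a small $\nu>0$. Choose a subinterval of $\beta$ on which $|S_{pp}-S_{pd}|\le\nu$, with values $-\nu$ and $+\nu$ at its ends. For small $\nu$ it lies close to the zeros. Choose an interval around $\alpha_0$ over which both actions change by less than $\nu/4$. Together with $|\delta'|\le\omega_0/4$, these intervals define a box. Finally take $\eta\ll\nu$.

With bars denoting the target ratios, define

$$
F_1=\Delta_{pd}-\bar\Delta\,t_{pd},\qquad F_2=\pm(U_p/U_d-\bar U),\qquad F_3=\bar t\,t_{pd}-t_{pp}.
$$

The sign in $F_2$ makes its limit increasing in $\alpha$. Let $\Pi$ be the nearest-point projection onto the box, and $\lambda=(\delta',\alpha,\beta)$. By Brouwer's theorem, $\lambda\mapsto\Pi(\lambda-F(\lambda))$ has a fixed point. There each $F_i$ vanishes, unless $\lambda_i$ is at its upper end with $F_i<0$ or at its lower end with $F_i>0$.

For small $\varepsilon$, Eqs. (S3) and (S4) exclude these exceptions for $F_1$ and $F_2$. From $F_1=0$ we get $e_p-e_d=\tilde O(\zeta)$. Equations (S2) and (S3) then give

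$$
t_{pd}=e^{-(S_{pd}+O(\eta))/\varepsilon},\qquad t_{pp}=e^{-(S_{pp}+O(\eta))/\varepsilon}.
$$

This excludes the exceptions for $F_3$. All three ratios are therefore exact.

Choosing $g$ fixes $U_d/t_{pd}$, and implies $g=\tilde O(\zeta)$. By Eqs. (S3) and (S4),

$$
\|\hat R\|_{\rm loc}=\tilde O(e^{-S_2/\varepsilon}+\zeta^2).
$$

Since $S_1\ge S_{pd}-2\nu$, Eq. (4) follows for small enough $\nu$ and $\eta$.

## IV. Exact tunneling actions

Set $u=\sin^2(x/2)$ and $v=\sin^2(y/2)$, and abbreviate

$$
s=u+v,\quad m=u-v,\quad p=uv,\quad\rho=(1-u)(1-v),\quad z=1-\rho,\quad n=1-s=\rho-p .
$$

With $w_u=u(1-u)$ and $w_v=v(1-v)$, we have $|\nabla f|^2=w_uf_u^2+w_vf_v^2$ and

$$
W=w_u+w_v+Asn^2+Bw_uw_v .
$$

Since $w_uw_v\le(w_u+w_v)/8$, this is admissible for $A>0$ and $B>-8$. The frequencies are $(\omega,\omega)$ on copper and $(1,1)$ on oxygen.

We repeatedly use one fact: if $f$ is Lipschitz and $|\nabla f|^2\le W$, every path has action at least the change of $f$ along it.

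**Oxygen-oxygen action.** Take $\chi=\int_0^m\sqrt{1+B(1-t^2)/8}\,dt$. Then

$$
W-|\nabla\chi|^2=n^2\left[As-\tfrac B{16}(1+3m^2-n^2)\right].
$$

From $|m|\le\min(s,1)$ we get $0\le1+3m^2-n^2\le4s$. So the right side is nonnegative for $B\le4A$. The straight path $x+y=\pi$ attains the resulting bound. This proves the formula for $S_{pp}$ for all $-8<B\le4A$.

**Copper-oxygen action.** Take $\Phi=\int_\rho^1\sqrt{1+At}\,dt$. Using $|\nabla\rho|^2=\rho(s-2p)$,

$$
W-|\nabla\Phi|^2=p\left\{1+(3+B-2A)\rho+4A\rho^2+p\,[A(1+p-3\rho)-1]\right\}.
$$

Put $q=\rho-1/(2\sqrt A)$. For $B\ge2A-3-4\sqrt A$, the first three terms in braces sum to at least $4Aq^2$. For $A\ge4$, the square bracket is at least $A(p-3q)$. The braces are thus at least $A(4q^2-3qp+p^2)\ge0$.

The straight bond has action $\int_0^1\sqrt{1+At}\,dt$ for all $A$ and $B$, and it attains the bound. This proves Eq. (5).

**Proof of Result 1.** Property 1 of Sec. III holds with $\alpha=A$. For property 2, take $\beta=B$ and fix any $A>0$.

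At $B=4A$, the inequality $2w_u\ge\min(u,1-u)$ gives

$$
S_{pp}\ge\int_0^1\sqrt{4+2At}\,dt>\int_0^1\sqrt{1+At}\,dt\ge S_{pd}.
$$

As $B\to-8$, $S_{pp}\to1$. On the other hand, $W\ge|\nabla(s-2p)|^2+Asn^2$ for all $B\ge-8$. The function $s-2p$ rises from $0$ on copper to $1$ on oxygen. Every such path crosses the region $\frac14\le s\le\frac12$, where $Asn^2$ is bounded below. Hence $S_{pd}\ge1+c(A)$ with $c(A)>0$ independent of $B$. The difference changes sign, and Result 1 follows.

In the region of Result 2, $S_{pd}$ is independent of $B$ and $S_{pp}$ is strictly increasing. The box of Sec. III can then be taken arbitrarily close to the solution in $A$ and $B$, and $\delta'\to0$.

## V. Error exponent for cuprate parameters

Let $A=3+2\sqrt3$ and $B=0$, so that $S_{pd}=S_{pp}=2$ and $A^2=6A+3$. We show that $S_2\ge4$.

Center a square of side $2\pi$ on each site. For pairs that are not bonds, the squares have disjoint interiors. It therefore suffices to show that each site has distance at least $2$ from the boundary of its square. For copper this follows from $\Phi$, since $\rho=0$ on the boundary.

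For the oxygen at $(u,v)=(1,0)$, the boundary is $\{u=0\}\cup\{v=1\}$. Define

$$
\Psi_1=\Phi\cos\Theta,\quad\sin\Theta=v/s,\qquad\Psi_2=2\sqrt{u(1-v)} .
$$

The function $\Psi=\min(\Psi_1,\Psi_2)$ equals $2$ at the site and $0$ on the boundary. We verify $|\nabla\Psi|^2\le W$.

Let $k=\Phi/s$ and $\ell=u+2v$, and note that $k\le\omega$. Then $\Psi_1\le\Psi_2$ on the region

$$
\Omega=\{k^2\ell\le4(1-v)\}.
$$

It contains all points with $s\le1/A$, where $k^2\ell\le2\omega^2/A<3<4(1-v)$. Outside $\Omega$ we thus have $W-|\nabla\Psi_2|^2=(As-1)n^2\ge0$.

Inside $\Omega$ we use $\nabla\Theta\cdot\nabla\Phi=0$ and $\Phi^2|\nabla\Theta|^2=k^2v(s-2p)/\ell$. These give $|\nabla\Psi_1|^2\le|\nabla\Phi|^2\le W$, provided that

$$
k^2v/\ell\le\rho(1+A\rho).\tag{S5}
$$

On $\Omega$ the left side is at most $\omega^2/2$. It is also at most $4v/\ell^2\le4v/(z+v)^2$. We distinguish three ranges.

*For $\rho\ge3/4$,* we have $\omega^2/2\le\omega^2\rho^2\le\rho(1+A\rho)$.

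*For $1/2\le\rho\le3/4$,* we use $4v/(z+v)^2\le1/z$. The log-concave function $\rho(1-\rho)(1+A\rho)$ exceeds one at both ends of the interval, and hence throughout.

*For $\rho\le1/2$,* we first bound $v$. The function $(\Phi/z)^2$ is concave in $\rho$, being the square of an average of square roots of affine functions. Its end values are $4$ and $\omega^2>7$, so $\Phi^2\ge z^2(4+3\rho)$. On $\Omega$, therefore,

$$
(1+\tfrac34\rho)\,z^2\ell/s^2\le1-v .\tag{S6}
$$

Since $z(1+v)\ge s$, this implies $\ell\le(1+v)^2(1-v)\le1+v$, that is, $s\le1$. Then $z\ell-s^2=v[s(1-u)-p]\ge0$, and Eq. (S6) gives

$$
v\le\tfrac14\rho(1+3\rho)<z .
$$

As $4v/(z+v)^2$ increases for $v<z$, it is at most $\rho(1+3\rho)/(1-\frac34\rho z)^2$. Finally, $z(1+A\rho)\le(1+A)^2/4A=A/3$, so

$$
(1+A\rho)(1-\tfrac34\rho z)^2\ge1+\rho\left[A-\tfrac32z(1+A\rho)\right]\ge1+3\rho .
$$

This proves Eq. (S5). Hence $S_2\ge4$, and any $\gamma<1$ is allowed.

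**La$_2$CuO$_4$.** Here $\omega=21/8$, $A=377/64$ and $S_{pd}=1.9339\ldots$ Concavity of the square root gives $S_{pp}\le2+B/12$, so the solution has $-0.8<B<0$. It lies in the region of Result 2, because $2A-3-4\sqrt A<-0.92$. The expansion $S_{pp}=2+B/12-B^2/480+\dots$ gives $B\approx-0.78$.

This potential is pointwise at least $0.9$ times the one just treated. Thus $S_2\ge4\sqrt{0.9}>1.96\,S_{pd}$, which allows $\gamma=0.95$ and completes Result 2.

## VI. Minimal optical bandwidth

**Part (a).** A symmetric potential with $|\mathbf G|<\sqrt5$ is a symmetric quadratic polynomial in $u$ and $v$. If it is admissible, it is a positive multiple of $w_u+w_v+c\,p$ with $c>0$. It is therefore enough to treat $W=w_u+w_v+W_b$, with $W_b\ge0$ vanishing on the Cu–O bonds.

The test functions $\frac12\int_0^x|\sin t|\,dt\pm\frac12\int_0^y|\sin t|\,dt$ give

$$
d_{ij}\ge(|x_i-x_j|+|y_i-y_j|)/\pi .
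$$

The straight bond has action one, so $S_1=S_{pd}=1$ and $S_{pp}=2$. At bounded $\Delta_{pd}/t_{pd}$, Eqs. (S2) and (S3) yield $t_{pd}=e^{-(1+O(\eta))/\varepsilon}$ and $t_{pp}=\tilde O(e^{-2/\varepsilon})$.

This conclusion holds in any other basis $\psi'_j$ of these bands with $\sup_j\|\psi'_j-\psi_j\|\to0$, in the form $t_{pp}/t_{pd}\to0$. The three bands have total width $O(t_{pd})$, so such a change alters each hopping by $o(t_{pd})$.

The Hessian of $W_b$ vanishes on copper and is nonnegative on oxygen. Equation (S4) then gives $\lim U_p/U_d\ge1$.

**Part (b).** In the variables of Sec. IV,

$$
W_{\min}=s\rho+p(\kappa-\mu n)=|\nabla\rho|^2+p\,[(2-\mu)\rho+\kappa+\mu p].
$$

For $\kappa>0$ and $-\kappa<\mu\le2$ it is admissible, and the test function $\rho$ shows that $S_{pd}=1$. The frequencies are $(1,1)$ on copper and $(1,\sqrt\kappa)$ on oxygen. So $U_p/U_d\to\kappa^{1/4}$, which gives property 1 of Sec. III.

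The path along the lines $u=1$ and $v=1$ gives

$$
S_{pp}\le2\int_0^1\sqrt{\frac{\kappa+\mu v}{1-v}}\,dv\ \longrightarrow\ 2\sqrt\kappa\qquad(\mu\to-\kappa).
$$

The limit is below one when $\kappa^{1/4}<1/\sqrt2$.

At $\mu=2$, take $\chi=(u^2-v^2)/2$, which changes by one between adjacent oxygens. Then

$$
W_{\min}-|\nabla\chi|^2=nJ+2p^2+\kappa p,\qquad J=(1+m)w_u+(1-m)w_v=2p+n(s+m^2).
$$

The first form of $J$ shows that $J\ge0$. If $n<0$, the second gives $J\le2p$, and $|n|\le p$ then gives $nJ\ge-2p^2$. So the difference is at least $\kappa p$ everywhere. On the Cu–O bonds, where $p=0$, it equals $nJ$, which is positive between the sites.

The difference is thus strictly positive away from the sites, and $S_{pp}>1$. Property 2 holds, and Sec. III proves part (b). ∎
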